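\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\title{Model companion of continua\\ and the theory of the pseudo-arc%
\thanks{Keywords: continuous logic, model companion, co-existentially closed continuum, lattice of closed sets, pseudo-arc, decidability. MSC classes: 03C66, 03C10, 54F15, 46L05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newenvironment{remark}{\refstepcounter{lemma}\medbreak\noindent{\bf Remark \thelemma\ }}{\par\medbreak}
\newenvironment{proof}{\medbreak\noindent{\it Proof:\ }}{\par\noindent\vrule height 5pt width 5pt depth 0pt\smallbreak}

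\newcommand{\df}{\bf}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\UN}{\mathbf 1}
\newcommand{\ZERO}{\mathbf 0}
\newcommand{\dm}{\mathbin{\dot-}}
\newcommand{\step}[1]{\smallskip{\it Step #1}.}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Int}{int}

\begin{document}

\maketitle

\begin{abstract}
We prove that the theory of continua, that is of the C*-algebras $C(X)$ with $X$ compact and connected, has a model companion. It is the complete theory of the pseudo-arc, and it is decidable. We also identify its models: a non-degenerate continuum is co-existentially closed if and only if it is hereditarily indecomposable, its monotone images have dimension at most one, and its finite coverings are trivial. In particular the universal pseudo-solenoid and all hereditarily indecomposable tree-like continua are co-existentially closed, and have the same theory as the pseudo-arc.
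\end{abstract}

\section{Introduction}

A compact Hausdorff space $X$ can be studied by model theory in two forms: the lattice $L(X)$ of its closed subsets, and the C*-algebra $C(X)$ of its continuous complex functions. In both settings one wants to know which objects are existentially closed, and whether they form an elementary class. When spaces may be disconnected at will, the answer tends to be good. Darni\`ere \cite{Dar} has shown for instance that lattices of closed $p$-adic semi-algebraic sets are models of an explicit and decidable model completion. His main axiom, the Splitting Property, cuts a closed set into two pieces with a prescribed intersection. A connected space cannot be cut in this way. The present paper deals with the opposite situation, where connectedness is imposed.

A continuum $X$ is {\df co-existentially closed} if $C(X)$ is existentially closed among the algebras $C(X')$ with $X'$ a continuum. The notion is due to Bankston, who proved that such continua are one-dimensional and hereditarily indecomposable \cite{Ban00,Ban05,Ban06}. Eagle, Goldbring and Vignati \cite{EGV} proved that the pseudo-arc is one of them. They also showed that no non-degenerate continuum eliminates quantifiers, so there is no model completion. Eagle and Lau \cite{EL} determined the possible $K$-groups of co-existentially closed continua. They deduced that no pseudo-solenoid is co-existentially closed, with the possible exception of the universal one.

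These works leave open whether the co-existentially closed continua form an elementary class, in other words whether there is a model companion. To the best of our knowledge this question has remained unanswered, and no topological description of the class was known. We settle both points (Theorem~\ref{th:comp} and Corollary~\ref{co:dec}).

\begin{theoremAlph}\label{A}
The theory of continua has a model companion. It is the complete theory of $C(P)$, where $P$ is the pseudo-arc, and it is decidable.
\end{theoremAlph}

\begin{theoremAlph}\label{B}
A continuum $X$, metrizable or not, is co-existentially closed if and only if it has more than one point and:
\begin{itemize}
\item $X$ is hereditarily indecomposable;
\item every monotone image of $X$ has dimension at most $1$;
\item every finite covering of $X$ has a continuous section.
\end{itemize}
\end{theoremAlph}

Both come from a statement with no logic in it (Theorem~\ref{th:dense}).

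\begin{theoremAlph}\label{C}
Let $X$ be a metrizable continuum satisfying the conditions of Theorem~\ref{B}. Every continuum $Y\subseteq X\times\CC^m$ which projects onto $X$ is a Hausdorff limit of graphs of continuous functions $X\to\CC^m$.
\end{theoremAlph}

The plan of the proof loosely resembles that of \cite{Dar}. One first makes an arbitrary extension finite. One then reaches it by elementary moves, each of which cuts a closed set along prescribed boundaries. Finally one reads off the complete theory from a geometric model.

Here an extension is a continuum $Y$ lying over $X$. We make it finite by enclosing it in finitely many boxes, which leaves boundedly many sheets above each point. The elementary move is a change of sheet. Hereditary indecomposability allows such changes to be made in any prescribed order (Lemma~\ref{le:ordered}), and this is our substitute for the Splitting Property. After setting up these moves in Section~\ref{se:local}, we examine in Section~\ref{se:minimal} a minimal subcontinuum over which they fail. The sheets which cannot be exchanged form a finite covering of it, and this turns out to be the only obstruction. The model theory follows in Section~\ref{se:comp} and the applications in Section~\ref{se:appli}. The appendix writes the conditions of Theorem~\ref{B} as $\forall\exists$-sentences about $L(X)$.

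\begin{remark}
Several ingredients come from continuum theory. Lemma~\ref{le:ordered} extends the folding criterion of Krasinkiewicz and Minc \cite{KM} (see \cite{HMP} for its lattice form). The closest antecedent of Theorem~\ref{C} known to us is the work of Hoehn and Oversteegen \cite{HO}, who use folds to find continuous sections close to separators of $X\times[0,1]$. Identifying sheets until a covering remains is an idea familiar from Stallings' foldings of graphs \cite{Sta}. The use of the dimension of Whitney levels is reminiscent of \cite{LS}.
\end{remark}

\section{Notation and definitions}

\subsection{Continua}

A {\df compactum} is a compact Hausdorff space, and a {\df continuum} is a non-empty connected compactum. It is {\df non-degenerate} if it has more than one point. A continuum {\df joins} two sets if it meets both. A compactum is {\df hereditarily indecomposable} if any two subcontinua which meet are comparable under inclusion. A {\df monotone image} of $X$ is a compactum onto which $X$ maps continuously with connected fibres.

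A family of sets has {\df order at most $2$} if no three of its members have a common point. Thus $\dim X\leq1$ means that every finite open cover has an open (equivalently, closed) shrinking of order at most $2$.

A {\df finite covering} is a locally trivial bundle whose fibre is $\{1,\dots,n\}$, with $n\geq1$. Over a compactum it always has a {\df presentation}: a finite open cover $(O_i)$ and permutations $g_{ij}$, with $g_{ij}g_{jk}=g_{ik}$ whenever $O_i\cap O_j\cap O_k\neq\emptyset$, along which the sets $O_i\times\{1,\dots,n\}$ are glued. A finite covering of a continuum has finitely many components, each of which is a covering. So all finite coverings have sections if and only if all connected ones have degree $1$.

The following facts are classical, see \cite{Eng,Nad}.

\begin{fact}\label{fa:top}
\begin{enumerate}
\item In a compactum, the relation ``lying in the same component'' is closed. Hence the union of the components which meet a closed set is closed. If no component joins two closed sets, some clopen set contains one and misses the other.
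\item Every neighbourhood of a proper subcontinuum of a continuum contains a strictly larger subcontinuum. In a non-degenerate continuum the {\df composant} of a point, that is the union of the proper subcontinua containing it, is dense. In a hereditarily indecomposable continuum, proper subcontinua are nowhere dense.
\item (Swelling.) Finitely many closed subsets of a compactum have open neighbourhoods such that every subfamily with empty intersection still has empty intersection.
\end{enumerate}
\end{fact}

Let $X$ be a non-degenerate metrizable continuum. Its subcontinua form a compactum for the Hausdorff metric. This space carries a {\df Whitney map}: a continuous, strictly increasing function $\mu$ which vanishes on points and has $\mu(X)=1$. For $0\leq c\leq 1$, each $x\in X$ lies in a subcontinuum $K$ with $\mu(K)=c$.

If $X$ is hereditarily indecomposable, this $K$ is unique, and we denote it $K(x,c)$. The map $x\mapsto K(x,c)$ has a closed graph, hence is continuous. It exhibits the {\df level} $X_c=\mu^{-1}(c)$ as a monotone image of $X$ (Kelley \cite{Kel}).

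\subsection{Model theory}

We use continuous logic for unital C*-algebras \cite{BBHU,FHL}, with variables ranging over the unit ball. A quantifier-free formula is a continuous function of the norms of finitely many $*$-polynomials.

In commutative algebras we may also quantify over functions with values in $[0,1]$, by substituting $f^*f$ for $f$. We may use their pointwise maximum and minimum, which are computable uniform limits of polynomials. We write $a\dm b=\max(a-b,0)$.

The {\df theory of continua} $T$ consists of the axioms of commutative unital C*-algebras, together with
\[
\sup_{0\leq f\leq1}\min\bigl(\|f\|\dm\tfrac12,\ \|1-f\|\dm\tfrac12,\ \tfrac14\dm\|f(1-f)\|\bigr)=0 .
\]
It is universal. Its models are the algebras $C(X)$ with $X$ a continuum, and embeddings correspond to continuous surjections.

A model $A$ is {\df existentially closed in} an extension $B$ if $\inf_{\bar z}\varphi(\bar a,\bar z)$ takes the same value in $A$ and $B$, for every quantifier-free $\varphi$ and every $\bar a$ in $A$. It is {\df existentially closed} if this holds for every extension $B\models T$. We need these standard facts; the last one is from \cite{BP}.

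\begin{fact}\label{fa:mt}
\begin{enumerate}
\item If $A$ is existentially closed in $B$, then $B$ embeds in an ultrapower of $A$, and $A$ satisfies every $\forall\exists$-condition true in $B$.
\item Every model of $T$ embeds in an existentially closed one. If the latter are exactly the models of a theory $T^*$, then $T^*$ is the {\df model companion} of $T$, and every embedding between its models is elementary.
\item A complete, recursively axiomatized theory is {\df decidable}: the value of a sentence built with computable connectives can be computed to any given precision.
\end{enumerate}
\end{fact}

\subsection{Flexible continua}

We call a continuum $X$ {\df flexible} if it is non-degenerate and has the following three properties.
\begin{description}
\item[Folding] $X$ is hereditarily indecomposable.
\item[Thinness] Every monotone image of $X$, in particular $X$ itself, has dimension at most $1$.
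\item[Monodromy] Every finite covering of $X$ has a continuous section.
\end{description}

\section{Basic properties and cuts}

\begin{lemma}\label{le:hered}
Every non-degenerate subcontinuum $K$ of a flexible continuum $X$ is flexible.
\end{lemma}

\begin{proof}
Folding is clear. If $K'$ is a monotone image of $K$, the adjunction space $X\cup_KK'$ is a monotone image of $X$ in which $K'$ is closed. This gives Thinness.

Consider a finite covering of $K$, presented by $(O_i)$ and $(g_{ij})$. We may assume that $g_{ii}=1$ and $g_{ji}=g_{ij}^{-1}$ for all $i,j$. The sets $O_i\cup(X\setminus K)$ form an open cover of $X$, which has an open shrinking of order at most $2$. On this shrinking the $g_{ij}$ satisfy the cocycle condition automatically. So the covering extends to $X$, and therefore has a section.
\end{proof}

Recall that a continuum is {\df tree-like} if it has arbitrarily fine finite open covers whose nerves are trees. It is {\df circle-like} if it is an inverse limit of a sequence of circles with surjective bonding maps. We write $\check H^1$ for integral \v Cech cohomology, which classifies maps to the circle up to homotopy.

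\begin{proposition}\label{pr:ex}
Let $X$ be a non-degenerate hereditarily indecomposable continuum. Assume that $X$ is tree-like, or that it is circle-like with $\check H^1(X)$ divisible. Then $X$ is flexible. In particular the pseudo-arc is flexible.
\end{proposition}

\begin{proof}
In both cases $\dim X\leq1$, and the proper subcontinua of $X$ are tree-like, hence acyclic. Let $q:X\to X'$ be a monotone surjection with $X'$ non-degenerate, and let $A\subseteq X'$ be closed. The fibres of $q$ are acyclic. By the Vietoris--Begle theorem \cite{Spa}, $q$ induces isomorphisms $\check H^1(X')\simeq\check H^1(X)$ and $\check H^1(A)\simeq\check H^1(q^{-1}(A))$.

Since $\dim X\leq1$, the restriction $\check H^1(X)\to\check H^1(q^{-1}(A))$ is onto. Hence so is $\check H^1(X')\to\check H^1(A)$. By homotopy extension, every map from $A$ to the circle extends to $X'$. This means that $\dim X'\leq1$, and proves Thinness.

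If $X$ is tree-like, a finite covering can be presented on a cover whose nerve is a tree, so it is trivial. If $X$ is circle-like, a finite covering is the pull-back of a covering of the circle along some map $f:X\to S^1$. It has a section as soon as $f$ has continuous roots of all orders, which is the case when $\check H^1(X)$ is divisible.

The pseudo-arc is hereditarily indecomposable and chainable \cite{Bing}, hence tree-like.
\end{proof}

The next lemma is due to Cook \cite{Cook}. We include its short proof.

\begin{lemma}\label{le:confl}
Let $p:Y\to X$ be a continuous surjection of continua, with $X$ hereditarily indecomposable. For every subcontinuum $K$ of $X$, each component $Z$ of $p^{-1}(K)$ maps onto $K$.
\end{lemma}

\begin{proof}
Suppose that $x\in K\setminus p(Z)$. Some continuum $Z'$ strictly contains $Z$ and misses $p^{-1}(x)$. Then $p(Z')$ meets $K$ and does not contain it, so $p(Z')\subseteq K$. This contradicts the maximality of $Z$.
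\end{proof}

\begin{lemma}[Ordered cuts]\label{le:ordered}
Let $A_0,A_1$ be disjoint closed subsets of a hereditarily indecomposable compactum $M$. Let $N_1,\dots,N_k$ ($k\geq1$) be open sets, each of which meets every continuum joining $A_0$ and $A_1$. Then $M$ is a union of closed sets $F_0,\dots,F_k$ such that:
\begin{itemize}
\item $F_{l-1}\cap F_l\subseteq N_l$, and $F_i\cap F_j=\emptyset$ for $|i-j|\geq2$;
\item $A_0$ meets no $F_l$ other than $F_0$, and $A_1$ meets no $F_l$ other than $F_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume first that $k=1$, and let $N=N_1\setminus(A_0\cup A_1)$. A continuum joining $A_0$ and $A_1$ contains a minimal one, say $Z$. The composant in $Z$ of a point of $Z\cap A_1$ misses $A_0$, so $Z\cap A_0$ is nowhere dense in $Z$. The same holds for $Z\cap A_1$. As $Z$ meets the open set $N_1$, it meets $N$.

By Fact~\ref{fa:top}, $M\setminus N$ is then the disjoint union of two closed sets containing $A_0$ and $A_1$ respectively. Let $G_0,G_1$ be disjoint open neighbourhoods of these two sets. Then $F_0=M\setminus G_1$ and $F_1=M\setminus G_0$ are as required.

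Now let $k\geq2$. Let $A_1'$ be the union of $A_1$ with all the components of $M\setminus N_2,\dots,M\setminus N_k$ which meet $A_1$. This is a closed set disjoint from $A_0$. A continuum which joins $A_0$ to one of these components is not contained in it, hence contains it. So every continuum joining $A_0$ and $A_1'$ meets $A_1$, and therefore $N_1$.

The first case gives a closed cover $M=F_0\cup F'$ with $F_0\cap A_1'=F'\cap A_0=\emptyset$ and $F_0\cap F'\subseteq N_1$. By the definition of $A_1'$, every continuum joining $F_0$ and $A_1$ meets each of $N_2,\dots,N_k$. We conclude by induction, applied in $F'$ to the sets $F_0\cap F'$ and $A_1$.
\end{proof}

\section{Local sections}\label{se:local}

In this section $X$ is a hereditarily indecomposable continuum, $E=\CC^m$, and $U$ is an open subset of $X\times E$. All functions $X\to E$ are continuous, and points of $E$ are regarded as constant functions. Writing $[z,z']$ for a segment in $E$, we let
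\begin{align*}
\dom s&=\{x\mid (x,s(x))\in U\},\\
N(s,t)&=\{x\mid \{x\}\times[s(x),t(x)]\subseteq U\}.
\end{align*}
The {\df tube} of $s$ is the set of points $(x,z)$ such that $\{x\}\times[s(x),z]\subseteq U$. These three sets are open.

We call $s$ a {\df section over} a closed set $K$ if $K\subseteq\dom s$. By Tietze's theorem it makes no difference whether $s$ is given on $K$ or on $X$. We say that $s$ and $t$ are {\df adjacent} at the points of $N(s,t)$.

\begin{lemma}[Gluing]\label{le:glue}
Let $(F_i)$ be a finite family of closed sets of order at most $2$. Let $s_i$ be a section over $F_i$, and assume that $F_i\cap F_j\subseteq N(s_i,s_j)$ for all $i,j$. Then there is a section $s$ over $\bigcup F_i$. Given finitely many points, each lying in exactly one $F_i$, we can require that $s$ agrees at each of them with the corresponding $s_i$.
\end{lemma}

\begin{proof}
By swelling, there are open sets $G_i\supseteq F_i$, of order at most $2$, with $G_i\subseteq\dom s_i$ and $G_i\cap G_j\subseteq N(s_i,s_j)$, and such that each given point lies in only one $G_i$. Take $s=\sum\phi_is_i$, where $(\phi_i)$ is a partition of unity on $\bigcup F_i$ subordinate to $(G_i)$.
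\end{proof}

Let $K$ be a subcontinuum of $X$. Two sections over $K$ are {\df linked over $K$} if they are the two ends of a finite chain of sections over $K$, in which consecutive terms are adjacent at some point of $K$. This is an equivalence relation.

We let $U_K$ be the set of points $u\in K\times E$ which lie on the graph of a section over $K$. For such a point, $[u]_K$ denotes the linking class of this section. It does not depend on the section chosen.

\begin{lemma}\label{le:tube}
If $s$ is a section over $K$ and $u\in K\times E$ lies in its tube, then $u\in U_K$ and $[u]_K$ is the class of $s$. Consequently $U_K$ is open in $K\times E$, and $u\mapsto[u]_K$ is locally constant on it.
\end{lemma}

\begin{proof}
Let $u=(x,z)$. Choose $\phi:X\to[0,1]$ supported in $N(s,z)$ with $\phi(x)=1$. Then $s+\phi\cdot(z-s)$ is a section over $K$ through $u$, adjacent to $s$ at $x$.
\end{proof}

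Sections over a small continuum need not extend to a larger one. The next lemma shows that links persist all the same.

\begin{lemma}[Extension]\label{le:ext}
Let $K\subseteq K'$ be subcontinua of $X$, and let $u,u'\in U_K$ satisfy $[u]_K=[u']_K$. If $u\in U_{K'}$, then $u'\in U_{K'}$ and $[u']_{K'}=[u]_{K'}$.
\end{lemma}

\begin{proof}
Let $s$ be a section over $K'$, let $t$ be a section over $K$ adjacent to $s$ at some point of $K$, and let $x\in K$. We claim that some section $s'$ over $K'$ is linked to $s$ over $K'$ and satisfies $s'(x)=t(x)$.

If $K'\subseteq\dom t$, take $s'=t$. Otherwise let $A_1=K'\setminus\dom t$. A continuum joining $x$ and $A_1$ meets $K$ and is not contained in it. So it contains $K$, and meets $N(s,t)$. Lemma~\ref{le:ordered} gives $K'=F_0\cup F_1$ with $x\notin F_1$, $F_0\subseteq\dom t$ and $F_0\cap F_1\subseteq N(s,t)$. Gluing $t$ on $F_0$ with $s$ on $F_1$, we get a section $s'$ over $K'$ which agrees with $t$ at $x$ and with $s$ at a point of $A_1$. This proves the claim.

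Now take a section $t_0$ over $K'$ through $u$. Take a chain $t_0,\dots,t_k$ of sections over $K$, with $t_k$ through $u'$ and $t_{l-1}$ adjacent to $t_l$ at some $x_l\in K$. Let $x_{k+1}$ be the first coordinate of $u'$. Starting from $s_0=t_0$, the claim gives successively sections $s_l$ over $K'$, linked to $t_0$ over $K'$, with $s_l(x_{l+1})=t_l(x_{l+1})$. Indeed this equality makes $s_l$ adjacent to $t_{l+1}$ at $x_{l+1}$. The section $s_k$ passes through $u'$.
\end{proof}

\section{Minimal obstructions}\label{se:minimal}

We keep the notation of the previous section. For $Y\subseteq X\times E$ and $K\subseteq X$ we write $Y_K=Y\cap(K\times E)$, and $Y_x=Y_{\{x\}}$.

\begin{proposition}\label{pr:main}
Let $X$ be a metrizable flexible continuum, and let $Y\subseteq U$ be a continuum which projects onto $X$. Then $Y\subseteq U_X$.
\end{proposition}

\begin{proof}
Since $Y$ is compact, we may shrink $U$ to a finite union of boxes $V_j\times B_j$. Here $V_j$ is open in $X$, and $B_j$ is an open ball with centre $z_j$.

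\step1 Call a subcontinuum $K$ of $X$ {\df good} if $Y_K\subseteq U_K$. Points are good. If $K$ is good, then $Y_K$ is covered by the tubes of finitely many sections over $K$. By compactness of $Y$, there is a neighbourhood $G$ of $K$, contained in their domains, such that the same tubes cover $Y_G$. By Lemma~\ref{le:tube}, every subcontinuum of $G$ is good. It follows that the intersection of a chain of subcontinua which are not good is not good either.

So if the proposition fails, there is a minimal subcontinuum $K$ which is not good. Replace $X$ by $K$, and $Y$ by the component in $Y_K$ of a point outside $U_K$. By Lemmas~\ref{le:hered} and~\ref{le:confl} the hypotheses still hold. It therefore suffices to prove the proposition when {\em every proper subcontinuum of $X$ is good}. We assume this from now on, and fix a Whitney map on $X$.

\step2 For $u,u'\in U$, write $u\equiv u'$ if there is a proper subcontinuum $K$ such that $u,u'\in U_K$ and $[u]_K=[u']_K$. Subcontinua with a common point are comparable, so by Lemma~\ref{le:ext} this is an equivalence relation on $U$. In the rest of the proof, ``class'' refers to $\equiv$. We record four properties.
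\begin{itemize}
\item[(a)] For $x\in V_j$, the set $\{x\}\times B_j$ lies in one class.
\item[(b)] Let $K$ be a proper subcontinuum. The graph over $K$ of a section over $K$ lies in one class, and so does each component of $Y_K$.
\item[(c)] For $z,z'\in E$, the set of $x$ such that $(x,z)\equiv(x,z')$ is open.
\item[(d)] $U_X$ is a union of classes.
\end{itemize}
For (a), take $K=\{x\}$. Property (b) follows from Lemma~\ref{le:tube} and the goodness of $K$. Property (d) is Lemma~\ref{le:ext} with $K'=X$.

To prove (c), suppose that $(x,z)\equiv(x,z')$ is witnessed by a chain $t_0,\dots,t_k$ over $K(x,c)$, with $c<1$. For $x'$ close to $x$, the continuum $K(x',c)$ still lies in every $\dom t_l$ and meets every $N(t_{l-1},t_l)$. Moreover $(x',z)$ and $(x',z')$ lie in the tubes of $t_0$ and $t_k$ respectively. Lemma~\ref{le:tube} then gives $(x',z)\equiv(x',z')$.

\step3 Let $\Xi(x)$ be the set of classes which meet $Y_x$. It is finite by (a). We show that it has exactly one element.

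By (b) and Lemma~\ref{le:confl}, $\Xi$ is constant on each proper subcontinuum, hence on each composant. Let $J(x)$ be the set of $j$ such that $V_j\times B_j$ meets $Y_x$. Then $\Xi(x)$ consists of the classes of the points $(x,z_j)$, for $j\in J(x)$. By (c) and the compactness of $Y$, there is an open neighbourhood $W_x$ of $x$, contained in $V_j$ for all $j\in J(x)$, such that for every $x'\in W_x$:
\begin{itemize}
\item $Y_{x'}$ is covered by the boxes $V_j\times B_j$ with $j\in J(x)$;
\item for $i,j\in J(x)$, if $(x,z_i)\equiv(x,z_j)$ then $(x',z_i)\equiv(x',z_j)$.
\end{itemize}
Sending the class of $(x,z_j)$ to that of $(x',z_j)$ thus defines a map $\tau_{x,x'}$ on $\Xi(x)$, whose image contains $\Xi(x')$. In particular $|\Xi(x')|\leq|\Xi(x)|$.

Let $n$ be the least value of $|\Xi|$. The set where it is attained is open, so it meets every composant. Hence $|\Xi|=n$ everywhere, and each $\tau_{x,x'}$ is a bijection from $\Xi(x)$ onto $\Xi(x')$.

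These bijections trivialize the set $\widetilde X=\{(x,\xi)\mid\xi\in\Xi(x)\}$ over each $W_x$. The transition functions are locally constant by (c). So $\widetilde X$ is a covering of $X$ of degree $n$. Consider the surjection $Y\to\widetilde X$ which sends $(x,z)$ to $x$ paired with the class of $(x,z)$. By (a), on $Y\cap(W_x\times B_j)$ with $j\in J(x)$ it is the projection followed by a local section. It is therefore continuous, and $\widetilde X$ is connected. By Monodromy, $n=1$. We write $\Xi(x)=\{\xi(x)\}$.

\step4 Let $U^*$ be the set of $(x,z)\in U$ whose class is $\xi(x)$, and let $V_j^*=\{x\in V_j\mid(x,z_j)\in U^*\}$. By (a) we have $U^*=\bigcup_jV_j^*\times B_j$. Each $V_j^*$ is open. Indeed, let $x\in V_j^*$ and $i\in J(x)$. Then $(x,z_j)\equiv(x,z_i)$. This relation persists near $x$ by (c), and $W_x\subseteq V_i^*$ by Step~3.

We claim that over every proper closed subset $F$ of $X$ there is a section whose graph over $F$ lies in $U^*$. A component $K$ of $F$ is good, so there is a section over $K$ through a point of $Y_K$. Its graph over $K$ lies in $U^*$, by (b) and because $\xi$ is constant on $K$. As $U^*$ is open, this remains true over a clopen neighbourhood of $K$ in $F$. A finite clopen partition of $F$ now gives the claim.

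Choose $x_*\in X$ such that $J=\{j\mid x_*\in V_j^*\}$ is maximal under inclusion, and let $V=\bigcap_{j\in J}V_j^*$. By maximality,
\begin{equation}\label{eq:prod}
U^*\cap(V\times E)=V\times\bigcup_{j\in J}B_j .
\end{equation}
Fix $j_0\in J$. All the points $(x_*,z_j)$, for $j\in J$, are equivalent. By Lemma~\ref{le:ext}, a single continuum $K_*=K(x_*,c)$ with $c<1$ witnesses this. So there are a section $t$ over $K_*$ with $t(x_*)=z_{j_0}$, and chains of sections over $K_*$
\[
t_{j,0},\ t_{j,1},\ \dots,\ t_{j,k}=t\qquad(j\in J),
\]
such that $t_{j,0}(x_*)=z_j$ and each set $N_{j,l}=N(t_{j,l-1},t_{j,l})$ meets $K_*$. By repeating terms we give all the chains the same length $k\geq1$. We shrink the neighbourhood $V$ of $x_*$ so that $t_{j,0}(V)\subseteq B_j$ for every $j\in J$.

\step5 We now build a section over $X$ through $(x_*,z_{j_0})$. Let $q:X\to X_c$ be the map $x\mapsto K(x,c)$. Let $\Omega$ be the set of $K\in X_c$ which lie in every $\dom t_{j,l}$, meet $V$, and meet every $N_{j,l}$ with $1\leq l\leq k$. It is an open neighbourhood of $K_*$. Choose an open $\Omega'\ni K_*$ with $\overline{\Omega'}\subseteq\Omega$.

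Step~4 gives a section $s$ over $X\setminus q^{-1}(\Omega')$ whose graph over this set lies in $U^*$. For $j\in J$ let
\[
N_{j,0}=\{x\in V\mid s(x)\in B_j\},\qquad
\Omega_j=\{K\in\Omega\setminus\overline{\Omega'}\mid K\cap N_{j,0}\neq\emptyset\}.
\]
Since $B_j$ is convex, $N_{j,0}\subseteq N(s,t_{j,0})$. By (\ref{eq:prod}), the open sets $\Omega_j$ cover $\Omega\setminus\overline{\Omega'}$.

By Thinness, the metrizable compactum $X_c$ has dimension at most $1$. So there is a closed set $S$ of dimension at most $0$ whose complement is a disjoint union of open sets $G_-\supseteq X_c\setminus\Omega$ and $G_+\supseteq\overline{\Omega'}$. Split $S$ into disjoint closed sets $S_j\subseteq\Omega_j$, and choose disjoint closed neighbourhoods $R_j\subseteq\Omega_j$ of them. Let $R_\pm=G_\pm\setminus\bigcup_j\Int R_j$. These two sets are closed and disjoint, and together with the $R_j$ they cover $X_c$.

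Fix $j\in J$, and work in the compactum $M_j=q^{-1}(R_j)$. A subcontinuum of $M_j$ joining $q^{-1}(R_j\cap R_-)$ and $q^{-1}(R_j\cap R_+)$ meets some $K\in R_j$ without being contained in it. So it contains $K$, and meets each of $N_{j,0},\dots,N_{j,k}$. Lemma~\ref{le:ordered}, applied to these $k+1$ open sets, gives a closed cover
\[
M_j=F_{j,-1}\cup F_{j,0}\cup\dots\cup F_{j,k}.
\]
Only consecutive members meet, and $F_{j,l-1}\cap F_{j,l}\subseteq N_{j,l}$. Moreover $q^{-1}(R_-)$ meets no member but the first, and $q^{-1}(R_+)$ meets no member but the last. We use:
\begin{itemize}
\item the section $s$ on $q^{-1}(R_-)\cup\bigcup_jF_{j,-1}$;
\item the section $t_{j,l}$ on $F_{j,l}$, for $j\in J$ and $0\leq l<k$;
\item the section $t$ on $q^{-1}(R_+)\cup\bigcup_jF_{j,k}$.
\end{itemize}
The first of these sets misses $q^{-1}(\Omega')$, and all the others lie in $q^{-1}(\Omega)$. So each function is a section over its set. The sets form a closed cover of $X$ of order at most $2$, and wherever two of them meet, the corresponding sections are adjacent. The point $x_*$ lies only in the last set. Lemma~\ref{le:glue} now gives $(x_*,z_{j_0})\in U_X$.

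\step6 Since $U_X$ is open, $(x,z_{j_0})\in U_X\cap U^*$ for every $x$ in some neighbourhood of $x_*$. By (d), $\xi(x)\subseteq U_X$ for all these $x$. Every composant meets this neighbourhood, and $\xi$ is constant on composants. Hence $Y_x\subseteq\xi(x)\subseteq U_X$ for every $x\in X$.
\end{proof}

The following statement is Theorem~\ref{C}, written in terms of the Vietoris topology.

\begin{theorem}\label{th:dense}
Let $X$ be a metrizable flexible continuum and $Y\subseteq X\times E$ a continuum which projects onto $X$. Let $U,U_1,\dots,U_r$ be open sets such that $U$ contains $Y$ and each $U_i$ meets $Y$. Then there is a continuous function $X\to E$ whose graph lies in $U$ and meets every $U_i$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:main} we have $Y\subseteq U_X$. Since $Y$ is connected, Lemma~\ref{le:tube} shows that $[y]_X$ is the same for all $y\in Y$. We find the required function in this linking class, by induction on $r$. The case $r\leq1$ is clear.

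Let $s$ be in this class, with $(x_i,s(x_i))\in U_i$ for $i<r$. Choose a chain $s=t_0,\dots,t_k$ of sections over $X$, with $k\geq1$, such that $t_k$ passes through a point of $Y\cap U_r$ and each $N_l=N(t_{l-1},t_l)$ is non-empty.

Let $A_0=\{x_1,\dots,x_{r-1}\}$. The union of $A_0$ with the components of the sets $X\setminus N_l$ which meet $A_0$ is a finite union of proper subcontinua. It is therefore nowhere dense, and we can pick $x_r$ outside it with $(x_r,t_k(x_r))\in U_r$. Every continuum joining $A_0$ and $x_r$ then meets every $N_l$.

Lemmas~\ref{le:ordered} and~\ref{le:glue} give a section over $X$ which agrees with $s$ on $A_0$ and with $t_k$ at $x_r$. It is linked to $s$, and its graph meets $U_1,\dots,U_r$.
\end{proof}

\section{Model companion of continua}\label{se:comp}

In the appendix (Corollary~\ref{co:axioms}) we exhibit a recursive $\forall\exists$-theory $T^*\supseteq T$ whose models are the algebras $C(X)$ with $X$ flexible.

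\begin{lemma}\label{le:ec}
Every flexible continuum $X$ is co-existentially closed.
\end{lemma}

\begin{proof}
Let $p:X'\to X$ be a continuous surjection of continua. Let $\bar a$ be a tuple in $C(X)$, and let $\varphi=\Phi(\|P_1\|,\dots,\|P_r\|)$ be a quantifier-free formula in the variables $\bar a$ and $z_1,\dots,z_m$.

Assume first that $X$ is metrizable. Let $\bar h$ be an $m$-tuple in the unit ball of $C(X')$. The set $Y=\{(p(x'),\bar h(x'))\mid x'\in X'\}$ is a continuum which projects onto $X$. Let $\rho$ be a retraction of $\CC^m$ onto the closed unit polydisc. Put
\[
g_i(x,z)=|P_i(\bar a(x),\rho(z))|,\qquad \lambda_i=\max_Yg_i=\|P_i(\bar a,\bar h)\| .
\]
Given $\varepsilon>0$, apply Theorem~\ref{th:dense} to $U=\bigcap_i\{g_i<\lambda_i+\varepsilon\}$ and $U_i=\{g_i>\lambda_i-\varepsilon\}$. We obtain a function $s$ such that each $\|P_i(\bar a,\rho\circ s)\|$ is within $\varepsilon$ of $\lambda_i$. As $\Phi$ is continuous, $\inf_{\bar z}\varphi(\bar a,\bar z)$ has the same value in $C(X)$ and $C(X')$.

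In general, take a separable elementary substructure $C(X_0)$ of $C(X)$ containing $\bar a$. It is a model of $T^*$, so $X_0$ is metrizable and flexible. By the first case, the infimum has the same value in $C(X_0)$ and $C(X')$. It also has the same value in $C(X_0)$ and $C(X)$.
\end{proof}

\begin{theorem}\label{th:comp}
A continuum is co-existentially closed if and only if it is flexible. Hence $T^*$ is the model companion of $T$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{le:ec}. Conversely, let $X$ be co-existentially closed, and let $P$ be the pseudo-arc. By Proposition~\ref{pr:ex} and Lemma~\ref{le:ec}, $C(P)$ is a model of $T^*$ and is existentially closed in $C(X\times P)$. So $C(X\times P)$, and with it $C(X)$, embeds in an ultrapower of $C(P)$. This ultrapower satisfies the $\forall\exists$-theory $T^*$, and $C(X)$ is existentially closed in it. Hence $C(X)\models T^*$, and $X$ is flexible. The last assertion is Fact~\ref{fa:mt}.
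\end{proof}

\begin{corollary}\label{co:dec}
The theory $T^*$ axiomatizes the complete theory of $C(P)$, and it is decidable.
\end{corollary}

\begin{proof}
Any model $C(X)$ of $T^*$ embeds together with $C(P)$ in $C(X\times P)$, hence in a model of $T^*$. Both embeddings are elementary, so $C(X)\equiv C(P)$. Thus $T^*$ is complete. Being recursively axiomatized, it is decidable.
\end{proof}

\section{Applications}\label{se:appli}

The {\df universal pseudo-solenoid} is the hereditarily indecomposable circle-like continuum with $\check H^1\simeq\QQ$ (see \cite{Rog,EL}). Proposition~\ref{pr:ex} and Theorem~\ref{th:comp} settle the case left open in \cite{EL}, and extend the main result of \cite{EGV}.

\begin{corollary}
The universal pseudo-solenoid and all non-degenerate hereditarily indecomposable tree-like continua are co-existentially closed. For each such $X$, the algebra $C(X)$ is elementarily equivalent to $C(P)$. Every continuous surjection between two of these continua induces an elementary embedding.
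\end{corollary}

This applies to Ingram's hereditarily indecomposable tree-like continua which are not chainable \cite{Ing}. It also shows that every continuous surjection of the pseudo-arc onto itself induces an elementary embedding of $C(P)$.

\begin{corollary}
Non-degenerate subcontinua and non-degenerate monotone images of a co-existentially closed continuum are co-existentially closed.
\end{corollary}

\begin{proof}
For subcontinua this is Lemma~\ref{le:hered}. Let $q:X\to X'$ be a monotone surjection with $X$ flexible. Preimages of continua under monotone maps are continua. So $X'$ has the Folding property, and a composite of monotone maps is monotone, which gives Thinness. For the same reason, the pull-back to $X$ of a connected finite covering of $X'$ is connected. Its degree is therefore $1$.
\end{proof}

\begin{remark}
The arc has Thinness and Monodromy but not Folding. The pseudo-circle has Folding and Thinness but not Monodromy. We do not know whether, in Theorem~\ref{B}, Thinness can be weakened to $\dim X\leq1$.
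\end{remark}

\section{Appendix: the axioms in the lattice of closed sets}

A {\df cover formula} is a finite conjunction of lattice equations of the forms $\bigvee_{i\in S}x_i=\UN$ (joins) and $\bigwedge_{i\in S}x_i=\ZERO$ (meets). A {\df cover axiom} is a sentence
\[
\forall\bar x\,\bigl(\alpha(\bar x)\to\exists\bar y\,\beta(\bar x,\bar y)\bigr),
\]
where $\alpha$ and $\beta$ are cover formulas and the joins of $\beta$ involve only $\bar y$.

For functions $f_i:X\to[0,1]$, let $\hat\alpha(\bar f)$ be the largest of the numbers $\|1-\max_{i\in S}f_i\|$, for the joins of $\alpha$, and $\|\min_{i\in S}f_i\|$, for its meets. Define $\hat\beta$ in the same way.

\begin{lemma}\label{le:transl}
Let $X$ be a compactum. The lattice $L(X)$ satisfies the above cover axiom if and only if $C(X)$ satisfies
\[
\sup_{\bar f}\inf_{\bar g}\ \min\bigl(\tfrac14\dm\hat\alpha(\bar f),\ \hat\beta(\bar f,\bar g)\dm\tfrac14\bigr)=0 .
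\]
\end{lemma}

\begin{proof}
Assume the cover axiom, and let $\hat\alpha(\bar f)<\frac14$. The closed sets $x_i=\{f_i\geq\frac14\}$ satisfy $\alpha$, so there are closed sets $\bar y$ with $\beta(\bar x,\bar y)$. Swell the family $(\bar x,\bar y)$. Let $g_k$ be equal to $1$ on $y_k$ and to $0$ outside its swelling. Then $\hat\beta(\bar f,\bar g)\leq\frac14$.

Conversely, assume the displayed condition, and let $\bar x$ satisfy $\alpha$. By swelling, there are functions $f_i$, equal to $1$ on $x_i$, with $\hat\alpha(\bar f)=0$. So there is $\bar g$ with $\hat\beta(\bar f,\bar g)<\frac12$. The sets $y_k=\{g_k\geq\frac12\}$ satisfy $\beta(\bar x,\bar y)$.
\end{proof}

\begin{proposition}\label{pr:cover}
There is a recursive set of cover axioms such that a non-degenerate continuum $X$ is flexible if and only if $L(X)$ satisfies them.
\end{proposition}

\begin{proof}
{\it Folding.} We use the axiom of \cite{KM,HMP}. If $a\wedge b=a\wedge c=b\wedge d=\ZERO$, there are $y_0,y_1,y_2$ with join $\UN$ such that the following meets are $\ZERO$:
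\[
a\wedge y_1,\quad a\wedge y_2,\quad b\wedge y_0,\quad b\wedge y_1,\quad y_0\wedge y_2,\quad y_0\wedge y_1\wedge d,\quad y_1\wedge y_2\wedge c .
\]
Folding implies it, by Lemma~\ref{le:ordered} with $A_0=a$, $A_1=b$, $N_1=X\setminus d$ and $N_2=X\setminus c$.

Conversely, let $K,K'$ be incomparable subcontinua. Apply the axiom with $a$ a point of $K\setminus K'$, $b$ a point of $K'\setminus K$, $c=K'$ and $d=K$. By connectedness $K\subseteq y_0$ and $K'\subseteq y_2$. So $K$ and $K'$ are disjoint.

\smallskip
{\it Thinness.} For each $m$, consider the following statement.
\begin{quote}
$(*)$ If the closed sets $c_1,\dots,c_m$ cover $X$ and $c_i\wedge d_i=\ZERO$ for all $i$, then there is a closed cover $y_1,\dots,y_m$ such that $y_i\wedge d_i=\ZERO$ for all $i$, and no component of any $c_k$ meets three of the $y_i$.
\end{quote}
The last clause says that $c_k$ has a clopen partition, indexed by the sets $S\subseteq\{1,\dots,m\}$ with at most two elements, whose $S$-th part misses $y_i$ for $i\notin S$. Equivalently, there is a closed cover $(w_{k,S})_S$ of $X$ such that
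\[
c_k\wedge w_{k,S}\wedge w_{k,S'}=\ZERO\quad(S\neq S'),\qquad c_k\wedge w_{k,S}\wedge y_i=\ZERO\quad(i\notin S).
\]
To obtain $w_{k,S}$ from the partition, take disjoint open neighbourhoods of the parts, and remove from $X$ all but the $S$-th. So $(*)$ is a cover axiom.

Assume Folding and Thinness. The relation ``lying in the same component of some $c_k$'' is closed, and it is transitive by Folding. Each of its classes is a component of some $c_k$. The quotient map $q:X\to X'$ is thus a monotone map onto a compactum, and the open sets $X'\setminus q(d_i)$ cover $X'$. Take a closed shrinking of order at most $2$. Its preimage satisfies the conclusion of $(*)$.

Conversely, assume $(*)$ for all $m$. Let $q:X\to X'$ be a monotone surjection, and let $(O_i)$ be a finite open cover of $X'$ with a closed shrinking $(O_i')$. Apply $(*)$ to $c_i=q^{-1}(O_i')$ and $d_i=q^{-1}(X'\setminus O_i)$. Each fibre of $q$ lies in a component of some $c_k$. So $(q(y_i))$ is a closed shrinking of $(O_i)$ of order at most $2$.

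\smallskip
{\it Monodromy.} We write one axiom for each family $(g_{ij})_{i,j\leq m}$ of permutations of $\{1,\dots,n\}$. Its hypothesis is that $c_i\vee d_i=\UN$ for all $i$, that $\bigwedge_id_i=\ZERO$, and that $c_i\wedge c_j\wedge c_k=\ZERO$ whenever $g_{ij}g_{jk}\neq g_{ik}$. Its conclusion is that there are $y_{i,a}$ ($i\leq m$, $a\leq n$) with join $\UN$ such that
\[
y_{i,a}\wedge d_i=\ZERO,\qquad y_{i,a}\wedge y_{j,b}=\ZERO\quad\text{whenever }a\neq g_{ij}(b).
\]

Under the hypothesis, the open sets $X\setminus d_i$ and the $g_{ij}$ present a finite covering. Given a section, the open sets on which it has coordinate $a$ in the $i$-th chart cover $X$. A closed shrinking of this cover gives the $y_{i,a}$.

Conversely, let a covering be presented by $(O_i)$ and $(g_{ij})$. Choose closed sets $c_i\subseteq O_i$ whose interiors cover $X$, and let $d_i=X\setminus\Int c_i$. The axiom provides closed sets $y_{i,a}\subseteq O_i$. Taking on $y_{i,a}$ the coordinate $a$ in the $i$-th chart defines a continuous section.
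\end{proof}

\begin{corollary}\label{co:axioms}
The algebras $C(X)$ with $X$ flexible are the models of a recursive $\forall\exists$-theory $T^*\supseteq T$.
\end{corollary}

\begin{proof}
Add to $T$ the translations, given by Lemma~\ref{le:transl}, of the axioms of Proposition~\ref{pr:cover}. Add also the condition $\inf_{0\leq f\leq1}\max(1-\|f\|,1-\|1-f\|)=0$, which says that $X$ is non-degenerate.
\end{proof}

\end{document}
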